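\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\cc}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\Sy}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ED}{ED}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[The ED degree of the nearest correlation matrix problem]
{The Euclidean distance degree of the nearest correlation matrix problem}
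\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Euclidean distance degree (ED degree) of a variety is the number of complex critical points of the squared distance to a general point.
For symmetric $n\times n$ matrices of rank $r$ it is $\binom nr$, and the critical points come from the spectral decomposition.
Requiring a unit diagonal gives the nearest correlation matrix problem, where this description breaks down.
In this paper, we determine the ED degree of that problem for every size $n$ and every rank $r$, in the Frobenius norm and in all its diagonally weighted versions.
The proof uses Euler characteristics to identify the number of critical points with a sum of products of leading cumulants of explicit polynomials.
We give recurrences for all of these degrees, and closed formulas in rank two and in coranks one and two.
\end{abstract}

\maketitle

\section{Introduction}

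Finding the correlation matrix nearest to a given symmetric matrix is a standard problem in statistics, finance and numerical linear algebra \cite{Hig,QS}.
Applications often bound the rank of the answer, and then the problem is not convex \cite{GP}.
With or without such a bound, the minimizer is a critical point of the squared distance on a variety of matrices with fixed rank and unit diagonal.
The number of complex critical points is the Euclidean distance degree (ED degree) of this variety, in the sense of \cite{DHOST}.
It bounds the number of local minima for general data, and it measures the algebraic complexity of an exact solution.

ED degrees of low rank matrices with linear constraints have been studied in several settings.
Ottaviani, Spaenlehauer and Sturmfels \cite{OSS} give formulas when the weights in the norm are generic.
The Frobenius norm is special, and much less is known when the constraints are special as well.
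For prescribed zero patterns, Kubjas, Sodomaco and Tsigaridas \cite{KST} prove formulas in rank one and conjecture some in higher rank.
A topological description of the difference between generic and unit weights is given in \cite{MRW}.
For correlation matrices, we know of no earlier formula outside the immediate cases $r=1$ and $r=n$.
Our main result covers all $n$ and $r$.

\subsection{The formula}
Let $\ED(n,r)$ denote the ED degree for $n\times n$ correlation matrices of rank $r$.
Put
\[
K(u)=\frac{u}{1+u}\cdot\frac{(1+\eps)u-\eps}{1+(1+\eps)u}.
\]
Define polynomials in $\eps$ by $\omega_{n,0}=1$ and, for $1\le j\le n/2$, by the Taylor coefficient
\begin{equation}\label{omega}
\omega_{n,j}=\frac1{j!}\,[x_1^{n-1}\cdots x_j^{n-1}]\;
\prod_{a=1}^j(1+x_a)^n\prod_{a\ne b}\frac{x_a-x_b}{1+x_a-x_b}\prod_{a\le b}K(x_a+x_b).
\end{equation}
With $m=\lfloor n/2\rfloor$, define $s_{n,k}(\eps)$ and $s_n(z,\eps)$ by
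\begin{equation}\label{sdef}
\sum_{k=0}^n(-1)^{k(n-k)}s_{n,k}z^k=(1+z)^{n-2m}\sum_{j=0}^m\omega_{n,j}\,z^j(1-z)^{2m-2j},
\qquad s_n=\sum_{k=0}^n s_{n,k}z^k.
\end{equation}
Our main result, Theorem \ref{main}, is the identity
\begin{equation}\label{mainformula}
1+\sum_{n\ge r\ge1}\ED(n,r)\,z^r\frac{t^n}{n!}
=e^{-t}\,\lim_{\eps\to0}\Bigl(1+\sum_{n\ge1}s_n(z,\eps)\frac{t^n}{\eps^n\,n!}\Bigr)^{\eps}.
\end{equation}
The limit is taken separately in each coefficient of the power series in $t$, and its existence is part of the theorem.
Our second result, Corollary \ref{closed}, gives closed formulas such as
\[
\ED(n,2)=n\,2^{2n-3}-(n-1)\binom{2n-2}{n-1}-2^{n-2}.
\]

We count critical points through Euler characteristics and Euler obstructions, which we evaluate with torus actions.
Rodriguez and Wang \cite{RW} used this technique for likelihood functions on matrices of rank two.
The version for linear functions that we need is due to Maxim, Rodriguez, Wang and Wu \cite{MRWW}.
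The new step is Theorem \ref{cumulant}, which recovers a count with prescribed diagonal from counts with general linear constraints.
Its sum over set partitions has the same shape as Kazarian's multisingularity formulas \cite{Kaz}.

\subsection{Defining the Euclidean distance degree}
Let $\Sy_n$ be the space of complex symmetric $n\times n$ matrices, with the bilinear form $\langle A,B\rangle=\tr(AB)$.
A matrix is \emph{hollow} if its diagonal is zero.
For $S\subset[n]=\{1,\dots,n\}$, we write $A_S$ for a principal submatrix, $b_S$ for a subvector, and $b(S)=\sum_{i\in S}b_i$.

For $b\in(\cc^*)^n$ and $1\le r\le n$, let
\[
E_{n,r}(b)=\{X\in\Sy_n\mid \rank X=r,\ \diag X=b\}.
\]
The matrices of rank $r$ form a manifold whose normal space at $X$ is $\{Z\in\Sy_n\mid ZX=0\}$.
The tangent vectors $DX+XD$, with $D$ diagonal, show that $\diag$ is a submersion along $E_{n,r}(b)$.
Hence $E_{n,r}(b)$ is smooth.
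A point $X\in E_{n,r}(b)$ is critical for $\langle X-C,X-C\rangle$ if and only if
\begin{equation}\label{crit}
X^2=(C+Y)X\qquad\text{for some diagonal matrix }Y.
\end{equation}
The diagonal entries of $Y$ are then given by $y_ib_i=(X^2-CX)_{ii}$.
Transposing \eqref{crit} shows that $X$ commutes with $C+Y$.
By generic smoothness, all critical points are nondegenerate when $C$ is general.

\begin{defn}
Let $\ED(n,r;b)$ be the number of critical points of $\langle X-C,X-C\rangle$ on $E_{n,r}(b)$ for general $C\in\Sy_n$.
We set $\ED(n,r)=\ED(n,r;(1,\dots,1))$.
\end{defn}

For positive $b$, rescaling the entries by $\sqrt{b_ib_j}$ shows that $\ED(n,r;b)$ also counts the critical points of the weighted distance $\sum b_ib_j(X_{ij}-C_{ij})^2$ on matrices with unit diagonal.

\subsection{Using projection matrices}
The problem will decompose into linear optimization problems over the varieties
\[
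G_{n,k}=\{P\in\Sy_n\mid P^2=P,\ \tr P=k\},\qquad G_{n,k}(b)=\{P\in G_{n,k}\mid \diag P=b\}.
\]
The variety $G_{n,k}$ is a closed $O_n(\cc)$-orbit of dimension $k(n-k)$.
As for any orbit under orthogonal conjugation, its normal space at $P$ consists of the symmetric matrices that commute with $P$.

\begin{defn}
Let $b$ be general subject to $\sum b_i=k$, and let $C$ be general.
We denote by $\tau(n,k)$ the number of critical points of $\langle C,P\rangle$ on $G_{n,k}(b)$.
\end{defn}

By generic smoothness, $b$ is a regular value of the map from $G_{n,k}$ to the hyperplane $\sum b_i=k$, and the critical points are nondegenerate.
They correspond bijectively to the pairs $(P,Y)$ with
\begin{equation}\label{critP}
P\in G_{n,k}(b),\qquad Y\text{ diagonal},\qquad \tr Y=0,\qquad [C+Y,P]=0.
\end{equation}

\begin{example}\label{rankone}
We have $\tau(1,0)=\tau(1,1)=1$, while $\tau(n,0)=\tau(n,n)=0$ for $n\ge2$.
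The set $G_{n,1}(b)$ consists of the matrices $aa^T$ with $a_i=\pm\sqrt{b_i}$, so $\tau(n,1)=2^{n-1}$.
The map $P\mapsto I-P$ gives $\tau(n,k)=\tau(n,n-k)$.
\end{example}

\section{Characteristic cycles, specialization, and bidegrees}

This section collects the known results that we use.
Throughout, $V$ is a complex vector space and $T^*V=V\times V^*$.

\subsection{Characteristic cycles}
For an irreducible closed subvariety $Z\subset V$, let $T_Z^*V$ be its conormal variety and $\Eu_Z$ its local Euler obstruction \cite{Mac}.
If $Z$ is smooth, then $\Eu_Z$ is the indicator function $\one_Z$.
The rule
\[
\CC(\Eu_Z)=(-1)^{\codim Z}\,[T^*_ZV]
\]
defines an isomorphism from constructible functions on $V$ to conic Lagrangian cycles in $T^*V$.
It is local on $V$, it is compatible with analytic changes of coordinates, and it sends external products of functions to products of cycles \cite{Sab,Gin}.
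The multiplicity of the zero section in $\CC(\varphi)$ is the value of $\varphi$ at a general point.

\subsection{Specialization}
View a constructible function on $V\times\cc^*$ as a family $\varphi_\eta$ of functions on $V$.
Its limit is the constructible function
\[
\Bigl(\lim_{\eta\to0}\varphi_\eta\Bigr)(p)=\chi\bigl(B_\delta(p),\varphi_\eta\bigr),\qquad 0<|\eta|\ll\delta\ll1,
\]
where the right side is the Euler characteristic of the open ball $B_\delta(p)$ weighted by $\varphi_\eta$.
The limit of a family of cycles is the cycle of the special fiber of its closure.

\begin{thm}[{\cite{Sab}, see also \cite{Gin}}]\label{sabbah}
We have $\CC(\lim_{\eta\to0}\varphi_\eta)=\lim_{\eta\to0}\CC(\varphi_\eta)$.
\end{thm}

A fiber product of flat families is flat.
Hence limits of cycles commute with products, and limits of functions commute with external products.

Suppose $V=V'\oplus V''$.
The \emph{Verdier specialization} of $\varphi$ along $V'$ is the limit $\varphi^0$ of the functions $(v',v'')\mapsto\varphi(v'+\eta v'')$.
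As a function on the normal bundle of $V'$, it does not depend on the choice of local analytic coordinates \cite{Ver}.
Indeed, a coordinate change $(F',F'')$ that preserves $V'$ lifts to
\[
(v',v'',\eta)\longmapsto\bigl(F'(v'+\eta v''),\ \eta^{-1}F''(v'+\eta v''),\ \eta\bigr).
\]
This map extends across $\eta=0$, where it is the induced isomorphism of normal bundles.

\subsection{Bidegrees}
Call a cycle $\Lambda$ in $V\times V^*$ \emph{biconic} if it is invariant under scaling each factor separately.
If $\Lambda$ is biconic of dimension $\dim V$, put
\[
\beta(\Lambda)=\sum_d\beta_d\,\eps^d.
\]
Here $\beta_d$ is the intersection number of $\Lambda$ with $A\times A'$, for general affine subspaces $A\subset V$ of codimension $d$ and $A'\subset V^*$ of dimension $d$.
This is the multidegree of $\Lambda$ \cite[Section 8.5]{MS}.
It is additive, and it is multiplicative for products.
It is unchanged when $\Lambda$ is replaced by its limit under a one-parameter subgroup of $GL(V)\times GL(V^*)$.

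Let $h$ be the hyperplane class of $\pp(V\oplus\cc)$, and let $c_*$ be MacPherson's transformation \cite{Mac}.
Functions on $V$ are extended by zero to $\pp(V\oplus\cc)$.

\begin{thm}[{\cite[Theorem 1.1]{MRWW}}]\label{mrww}
If $\varphi$ is a constructible function on $V$ that is invariant under scaling, then
\[
\beta(\CC(\varphi))=(-1)^{\dim V}\int_{\pp(V\oplus\cc)}\frac{c_*(\varphi)}{1+(1+\eps)h}.
\]
\end{thm}

The cited theorem is the case $\varphi=\Eu_Z$, written in the variable $1/\eps$.
The statement above follows by linearity.

\section{The ED degree for rank $r$ correlation matrices}

We first show that critical points stay bounded in the degenerations that we use.
Proposition \ref{reduction} then expresses $\ED(n,r)$ through the numbers $\tau(n,k)$.
To find those numbers, we degenerate the conormal bundle of $G_{n,k}$ to a biconic cycle and compute its bidegrees in two ways.
Proposition \ref{bidegree} gives the polynomials $s_{n,k}$, and Theorem \ref{cumulant} relates them to $\tau(n,k)$.

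\subsection{Bounding the critical points}
We will need the normal form of a matrix $X\in\Sy_n$ of rank $j$ with $X^2=0$.
Its image is isotropic, and $X=\sum_{a=1}^j v_av_a^T$ for some basis $v_1,\dots,v_j$ of the image.
Thus $\cc^n$ is an orthogonal sum of $j$ hyperbolic planes, on each of which $X$ has rank one, and $n-2j$ lines on which $X$ vanishes.
In particular, these matrices form a single $O_n(\cc)$-orbit.

Call $C\in\Sy_n$ \emph{admissible} if, for every nonempty $S\subset[n]$ and every diagonal $Y$, no nonzero hollow symmetric matrix of square zero commutes with $C_S+Y_S$.
This depends only on the off-diagonal entries of $C$.

\begin{lemma}\label{admissible}
A general matrix $C$ is admissible.
\end{lemma}

\begin{proof}
It suffices to treat $S=[n]$.
Fix $j\ge1$, and let $W$ be an irreducible component of
\[
\{(X,M)\in\Sy_n\times\Sy_n\mid X\text{ hollow},\ X^2=0,\ \rank X=j,\ [X,M]=0\}.
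\]
On $W$ we have $\langle M,dX\rangle=0$, because $M$ is normal to the orbit of $X$.
We also have $\langle M,X\rangle=0$, because $MX$ is nilpotent.
Hence $\langle X,dM\rangle=0$ on the smooth locus of $W$.
Since $X$ is hollow and nonzero, this is a nontrivial linear relation among the differentials of the off-diagonal entries of $M$.
So these entries do not map $W$ dominantly to the space of hollow matrices.
\end{proof}

\begin{lemma}\label{bounded}
Let $C_\nu$ converge to an admissible matrix $C$.
Let $Y_\nu$ be diagonal matrices, and let $\eta_\nu,x_\nu$ be bounded sequences in $\cc$.
Suppose $X_\nu\in\Sy_n$ satisfies
\[
[C_\nu+Y_\nu,X_\nu]=0,\qquad X_\nu^2=\bigl(\eta_\nu(C_\nu+Y_\nu)+x_\nu I\bigr)X_\nu.
\]
If $\diag X_\nu$ is bounded, then $X_\nu$ is bounded.
\end{lemma}

\begin{proof}
We omit the index $\nu$ from $X,Y,\eta$.
If the claim fails, pass to a subsequence along which $\lambda=\|X\|\to\infty$ and $X/\lambda$ tends to a nonzero hollow matrix $\bar X$.
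We may assume that all $y_i-y_j$ and all $\eta y_i/\lambda$ converge in $\cc\cup\{\infty\}$.
Put $i$ and $j$ in the same block if $y_i-y_j$ has a finite limit.
The first equation reads
\begin{equation}\label{entry}
(y_i-y_j)X_{ij}=-[C_\nu,X]_{ij}.
\end{equation}
Dividing by $\lambda$ shows that $\bar X$ is block diagonal, and that each block $\bar X_S$ commutes with $C_S$ plus a diagonal matrix.

The limit $a$ of $\eta y_i/\lambda$ is the same for all $i$ in a block $S$.
Dividing the second equation by $\lambda^2$ gives
\[
\frac{\eta y_i}{\lambda}\cdot\frac{X_{ij}}{\lambda}\longrightarrow(\bar X^2)_{ij}.
\]
If $a=\infty$, this forces $\bar X_S=0$.
Otherwise $\bar X_S^2=a\bar X_S$.
If $a\neq0$, then $\bar X_S/a$ is an idempotent of trace zero, so it vanishes.
If $a=0$, then $\bar X_S=0$ by admissibility.
Thus $\bar X=0$, which is a contradiction.
\end{proof}

\subsection{Reducing to projection matrices}
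Below, $\pi$ runs over the set partitions of $[n]$.

\begin{prop}\label{reduction}
If $b$ is general, or if all $b_i$ are positive real numbers, then
\begin{equation}\label{EDtau}
\ED(n,r;b)=\sum_{\pi}\ \sum_{\substack{k_S\ge1\ (S\in\pi)\\ \sum k_S=r}}\ \prod_{S\in\pi}\tau(|S|,k_S).
\end{equation}
\end{prop}

\begin{proof}
First let $b$ and $C$ be general.
We count the critical points for the data $\eta C$ as $\eta\to0$.

\emph{The critical locus for $\eta=0$.}
Suppose that $X^2=YX$ and $\diag X=b$.
Let $\pi$ be the partition into level sets of $i\mapsto y_i$, and let $\mu_S$ be the value on $S$.
Since $X$ commutes with $Y$, it is block diagonal, and $X_S^2=\mu_SX_S$.
As $\tr X_S=b(S)\ne0$, we have $\mu_S\ne0$.
So $X_S/\mu_S$ is a projection of some rank $k_S\ge1$, and $\mu_S=b(S)/k_S$.
Conversely, every matrix of this form is critical, and the numbers $b(S)/k_S$ are distinct because $b$ is general.
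The critical locus of $\langle X,X\rangle$ on $E_{n,r}(b)$ is therefore the disjoint union of the manifolds
\[
F_{\pi,k}=\prod_{S\in\pi}\mu_S\cdot G_{|S|,k_S}(b_S/\mu_S),
\]
indexed as in \eqref{EDtau}.

\emph{The Hessian is nondegenerate in the directions normal to $F_{\pi,k}$.}
The graph of nonzero entries of each $X_S$ is connected.
Otherwise, some nonempty $S'\subsetneq S$ would carry a projection with trace $k_Sb(S')/b(S)$, and this is not an integer for general $b$.
A vector in the kernel of the Hessian gives a solution of $X^2=YX$, $\diag X=b$ over the dual numbers.
This solution still satisfies $(y_i-y_j)X_{ij}=0$.
Between different blocks $y_i-y_j$ is a unit, so $X_{ij}=0$.
Within a block, $X_{ij}$ is a unit on the edges of a connected graph, so $Y_S$ is a scalar $\mu$.
Then $X_S/\mu$ is idempotent, and taking traces gives $\mu=b(S)/k_S$.
Hence the vector is tangent to $F_{\pi,k}$.

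\emph{The perturbation.}
Consider solutions of $X^2=(\eta C+Y)X$ in $E_{n,r}(b)$ with $\eta\to0$.
Lemma \ref{bounded}, applied with $Y/\eta$ in place of $Y$, shows that $X$ is bounded.
Then $Y$ is bounded too, since $y_ib_i=(X^2-\eta CX)_{ii}$.
At any limit point $Y$ is invertible, by the first step.
The idempotent $(\eta C+Y)^{-1}X$ has trace $\rank X$, so the limit still has rank $r$.
Thus all limit points lie in the manifolds $F_{\pi,k}$.

Up to a constant, our function is $\langle X,X\rangle-2\eta\langle C,X\rangle$.
Near a point of $F_{\pi,k}$, solve the critical equations in the normal directions by the implicit function theorem.
After division by $\eta$, the remaining equations are an $O(\eta)$ perturbation of the critical equations of $\langle C,X\rangle$ on $F_{\pi,k}$.
The latter have $\prod_S\tau(|S|,k_S)$ solutions, all nondegenerate.
This proves \eqref{EDtau} for general $b$.

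\emph{Positive diagonals.}
Now let $b$ be positive.
A point of $E_{n,r}(b)$ can be written as $AA^T$, where the $i$th row of $A$ lies on the quadric $\{a\cdot a=b_i\}\subset\cc^r$.
So $E_{n,r}(b)$ is irreducible for $r\ge2$, and it consists of real points for $r=1$.
In both cases each component contains a real matrix $X$.
For such an $X$, the orthogonal projection $Z$ onto $\ker X$ makes $X+Z$ invertible.
The solutions $(X,Y,C)$ of \eqref{crit} form a vector bundle over $E_{n,r}(b)$ of total dimension $\dim\Sy_n$, with $C+Y=X+Z$ and $ZX=0$.
We have just seen that $\det(C+Y)$ does not vanish identically on any component.
Hence, for general $C$, the matrix $C+Y$ is invertible at every critical point of every rank.

Fix a general $C$, and let $b'\to b$ through general vectors.
Each critical point on $E_{n,r}(b)$ is nondegenerate, so it deforms to exactly one nearby critical point on $E_{n,r}(b')$.
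Conversely, the critical points on $E_{n,r}(b')$ stay bounded by Lemma \ref{bounded}.
Their limits solve \eqref{crit}, and they have rank $r$ by continuity of $\tr((C+Y)^{-1}X)$.
Therefore $\ED(n,r;b)=\ED(n,r;b')$.
\end{proof}

\subsection{Calculating Euler characteristics}
For $x\ne0$, the conormal bundle of $x\,G_{n,k}$ is
\[
R^x_{n,k}=\{(X,M)\in\Sy_n\times\Sy_n\mid X\in x\,G_{n,k},\ [X,M]=0\}.
\]
Define
\[
\Lambda_{n,k}=\lim_{x\to0}[R^x_{n,k}],\qquad \psi_{n,k}=\lim_{x\to0}\one_{xG_{n,k}}.
\]
Scaling $M$ preserves each $R^x_{n,k}$, and scaling $X$ only rescales the parameter $x$.
So $\Lambda_{n,k}$ is biconic.
By Theorem \ref{sabbah},
\begin{equation}\label{LambdaPsi}
\Lambda_{n,k}=(-1)^{\dim\Sy_n-k(n-k)}\CC(\psi_{n,k}).
\end{equation}
The function $\psi_{n,k}$ vanishes unless $X^2=0$.
This degeneration of $G_{n,k}$ to matrices of square zero was studied in \cite{DFRS,LY}.
We need the Euler characteristics of its Milnor fibers.

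\begin{lemma}\label{milnor}
Let $m=\lfloor n/2\rfloor$.
If $X^2=0$ and $\rank X=j$, then
\[
\sum_k\psi_{n,k}(X)\,z^k=z^j(1+z^2)^{m-j}(1+z)^{n-2m}.
\]
\end{lemma}

\begin{proof}
In the normal form of $X$, group the planes in pairs and the lines in pairs.
At most one plane and one line are left over, and we call their sum the remainder.
Each pair has the form $W\otimes\cc^2$, and the circle $SO_2(\mathbb R)$ acts on its second factor.
These circles generate a compact torus in $O_n(\cc)$ that fixes $X$.
Using an invariant ball, we may replace each Milnor fiber by its fixed locus without changing the Euler characteristic.

A fixed matrix preserves each pair and the remainder.
On a pair, the two eigenspaces of the circle are dual isotropic copies of $W$.
So the matrix is determined there by an arbitrary endomorphism $F$ of $W$, and it has rank $2\rank F$.
The desired polynomial is therefore the product of the following factors.
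\begin{itemize}
\item For a pair of lines, $F\in\{0,x\}$.
The factor is $1+z^2$.
\item For a pair of planes, $F$ is close to a nonzero nilpotent $2\times2$ matrix.
The equation $F^2=xF$ then means $\det F=0$ and $\tr F=x$.
The map $(\det,\tr)$ is a submersion there, so the Milnor fiber is contractible.
The factor is $z^2$.
\item If the remainder is a line, the factor is $1+z$.
\item Suppose the remainder contains a plane, so that $X$ restricts to $v_0v_0^T$ with $v_0\ne0$.
The nearby solutions of rank one are the matrices $vv^T$ with $v$ close to $v_0$ and $v\cdot v=x$.
They form a contractible Milnor fiber.
If the remainder has dimension two, there are no other nearby solutions, and the factor is $z$.
In dimension three, the map $X'\mapsto xI-X'$ reduces rank two to rank one, and the factor is $z+z^2$.
\end{itemize}
There are $m-j$ pairs of lines and $\lfloor j/2\rfloor$ pairs of planes, which gives the formula.
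\end{proof}

\begin{prop}\label{bidegree}
We have $\beta(\Lambda_{n,k})=s_{n,k}$.
\end{prop}

\begin{proof}
Let $\OG(i,n)$ be the variety of all isotropic subspaces $U\subset\cc^n$ of dimension $i$, with both components included when $n=2i$.
Let $\mathcal E_i$ be the vector bundle with fibers $S^2U$.
The natural map $\rho_i:\mathcal E_i\to\Sy_n$ is proper.
These maps are the standard resolutions of the square zero orbit closures, used for instance in \cite{CVX}.
The fiber of $\rho_i$ over a square zero matrix of rank $j\le i$ is $\OG(i-j,n-2j)$.
Counting torus fixed points, its Euler characteristic is $2^{i-j}\binom{m-j}{i-j}$.
Since
\[
\sum_{i=j}^m z^i(1-z)^{2m-2i}\,2^{i-j}\binom{m-j}{i-j}=z^j(1+z^2)^{m-j},
\]
Lemma \ref{milnor} yields
\[
\sum_k\psi_{n,k}z^k=(1+z)^{n-2m}\sum_{i=0}^m z^i(1-z)^{2m-2i}\,\rho_{i*}\one.
\]
Put $v=1+\eps$.
By \eqref{sdef}, \eqref{LambdaPsi} and Theorem \ref{mrww}, it remains to show that
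\begin{equation}\label{toShow}
\int\frac{c_*(\rho_{i*}\one)}{1+vh}=\omega_{n,i}.
\end{equation}

The map $\rho_i$ extends to a morphism $\pp(\mathcal E_i\oplus\mathcal O)\to\pp(\Sy_n\oplus\cc)$, and $c_*$ commutes with proper pushforward.
The complement of $\mathcal E_i$ in this projective bundle is a smooth divisor of class $h$.
So $c_*(\one_{\mathcal E_i})$ is the total Chern class of the tangent bundle divided by $1+h$, namely
\[
c(T\OG(i,n))\;c(\mathcal E_i\otimes\mathcal O(1)).
\]
Let $x_1,\dots,x_i$ be the Chern roots of $U^*$, and let $u$ run over the sums $x_a+x_b$ with $a\le b$.
The pushforward of $c(\mathcal E_i\otimes\mathcal O(1))/(1+vh)$ to $\OG(i,n)$ is the sum of the residues of
\[
\frac{dh}{h(1+vh)}\prod_u\frac{1+h-u}{h-u}
\]
at $h=0$ and at the points $h=u$.
The only other pole on $\pp^1$ is $h=-1/v$.
By the residue theorem, the left side of \eqref{toShow} equals
\[
\int_{\OG(i,n)}c(T\OG(i,n))\prod_u\frac{vu-\eps}{1+vu}.
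\]
The variety $\OG(i,n)$ is the transverse zero locus of a section of $S^2U^*$ on $\Gr(i,n)$.
Hence this integral equals $\int_{\Gr(i,n)}c(T\Gr(i,n))\prod_uK(u)$.
Finally, we have
\[
c(T\Gr(i,n))=\frac{\prod_a(1+x_a)^n}{\prod_{a\ne b}(1+x_a-x_b)},\qquad
\int_{\Gr(i,n)}f=\frac1{i!}[x_1^{n-1}\cdots x_i^{n-1}]\,f\prod_{a\ne b}(x_a-x_b).
\]
This gives \eqref{omega}.
\end{proof}

\subsection{Calculating cumulants and ED degrees}
Define the cumulants $\kappa_n(z,\eps)$ of the sequence $s_n$ by
\begin{equation}\label{kappadef}
s_n=\sum_\pi\prod_{S\in\pi}\kappa_{|S|}.
\end{equation}

\begin{thm}\label{cumulant}
For every $n\ge1$,
\[
\kappa_n=\eps^{n-1}\sum_{k=0}^n\tau(n,k)\,z^k+O(\eps^n).
\]
\end{thm}

To prove this, we exchange the roles of the two factors of $\Sy_n\times\Sy_n$.
Let $\CC'$ denote the characteristic cycle map for which $M$ is the base point and $X$ is the covector.
The cycle $\Lambda_n=\sum_kz^k\Lambda_{n,k}$ is Lagrangian and conic in $X$.
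Hence $\Lambda_n=\CC'(\Phi_n)$ for a constructible function $\Phi_n(M)$ with values in $\mathbb Z[z]$.
Adding a scalar matrix to $M$ preserves every $R^x_{n,k}$, so it preserves $\Phi_n$.

Write $M=Y+C$ and $X=B+Z$, with $Y,B$ diagonal and $C,Z$ hollow.
Let
\[
\Phi_n^0(Y,C)=\lim_{\eta\to0}\Phi_n(Y+\eta C)
\]
be the Verdier specialization along the diagonal matrices.
Let $\Delta_n$ be the line of scalar $n\times n$ matrices.

\begin{lemma}\label{factor}
There are constructible functions $f_1,f_2,\dots$, where $f_l$ is defined on the hollow $l\times l$ matrices, such that for all $n$
\begin{equation}\label{factorEq}
\Phi_n^0(Y,C)=\sum_\pi\prod_{S\in\pi}\one_{\Delta_{|S|}}(Y_S)\,f_{|S|}(C_S).
\end{equation}
\end{lemma}

\begin{proof}
Fix a diagonal matrix $Y$, and let $\sigma$ be the partition of $[n]$ into level sets of its diagonal.
Consider the map
\[
\bigl(A,(M^S)_{S\in\sigma}\bigr)\longmapsto M=e^A\Bigl(\bigoplus_{S\in\sigma} M^S\Bigr)e^{-A},
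\]
where $A$ is skew-symmetric with zero diagonal blocks, and $M^S\in\Sy_{|S|}$.
Its differential at $(0,(Y_S))$ sends $(\dot A,(\dot M^S))$ to $[\dot A,Y]+\bigoplus\dot M^S$.
This is an isomorphism, so the map is an analytic chart near $Y$.

In a small enough chart the matrices $M^S$ have disjoint spectra.
A symmetric matrix commuting with $M$ then has the form $X=e^A(\bigoplus X^S)e^{-A}$, with $X^S$ symmetric and $[X^S,M^S]=0$.
For such an $X$ we have $\langle X,dM\rangle=\sum_S\langle X^S,dM^S\rangle$.
Moreover, $X/x$ is a projection if and only if every $X^S/x$ is, and the ranks add.
So, in this chart, $\sum_kz^k[R^x_{n,k}]$ is the product of the corresponding cycles for the blocks with the zero section in the variable $A$.
Letting $x\to0$, we obtain
\[
\Phi_n(M)=\prod_{S\in\sigma}\Phi_{|S|}(M^S).
\]

In the chart, the diagonal matrices are the points with $A=0$ and all $M^S$ diagonal.
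A normal vector $C$ at $Y$ has $M^S$-component $C_S$, because $[\dot A,Y]$ has zero diagonal blocks.
Verdier specialization is independent of coordinates and commutes with external products.
Since each $Y_S$ is scalar, it follows that
\[
\Phi_n^0(Y,C)=\prod_{S\in\sigma}g_{|S|}(C_S),\qquad\text{where } g_l(C)=\Phi_l^0(0,C).
\]
Define $f_l$ recursively by $g_l(C)=\sum_\pi\prod_{S\in\pi}f_{|S|}(C_S)$, with $\pi$ running over the partitions of $[l]$.
Expanding the product gives a sum over the partitions of $[n]$ that refine $\sigma$.
These are exactly the partitions for which every $Y_S$ is scalar, and \eqref{factorEq} follows.
\end{proof}

On $\Lambda_{n,k}$ we have $X^2=0$, hence $\tr B=0$.
This cycle is the product of the line of scalar matrices $M$ with its slice $\Lambda'_{n,k}$ given by $\tr Y=0$.
The slice has the same dimension as the space of pairs $(B,C)$ with $\tr B=0$.

\begin{lemma}\label{degree}
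The projection of $\Lambda'_{n,k}$ to the space of pairs $(B,C)$ with $\tr B=0$ has degree $\tau(n,k)$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the closure of $\{(X,M,x)\mid x\ne0,\ (X,M)\in R^x_{n,k},\ \tr M=0\}$.
The equations $X^2=xX$, $\tr X=kx$ and $[X,M]=0$ hold on $\mathcal R$.
Consider the map
\[
p(X,M,x)=\bigl(B-\tfrac{kx}{n}I,\ C,\ x\bigr),
\]
whose first component is traceless.
Its source and target have the same dimension, and its degree is $\tau(n,k)$ by \eqref{critP}.

Choose an admissible hollow matrix $C^0$.
Choose a traceless diagonal matrix $B^0$ with $\tr B^0_S\ne0$ for all nonempty $S\subsetneq[n]$.
Take a sequence in $\mathcal R$ whose image tends to $(B^0,C^0,0)$.
By Lemma \ref{bounded} with $\eta_\nu=0$, the matrices $X$ are bounded.
If the traceless matrices $Y$ were unbounded, then some $y_i-y_j$ would be unbounded.
By \eqref{entry}, some limit of the matrices $X$ would then be block diagonal with at least two blocks.
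This limit has square zero, so its blocks are traceless.
Its diagonal is $B^0$, which gives a contradiction.

Thus $p$ is proper, and hence finite, over a small ball around $(B^0,C^0,0)$.
By the projection formula, the divisor $\{x=0\}$ of $\mathcal R$ has degree $\tau(n,k)$ over the hyperplane $\{x=0\}$.
This divisor is $\Lambda'_{n,k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cumulant}]
The characteristic cycle of $(Y,C)\mapsto\Phi_n(Y+\eta C)$ is the image of $\Lambda_n$ under
$(B,Z,Y,C)\mapsto(B,\eta Z,Y,C/\eta)$.
Since $\Lambda_n$ is conic in $M$, it is also the image under
\begin{equation}\label{scaling}
(B,Z,Y,C)\longmapsto(B,\eta Z,\eta Y,C).
\end{equation}
By Theorem \ref{sabbah}, $\CC'(\Phi_n^0)$ is the limit of these images.
Proposition \ref{bidegree} therefore gives $\beta(\CC'(\Phi_n^0))=s_n$.

For a linear subspace $L$ of codimension $c$ we have $\beta(\CC'(\one_L))=(-\eps)^c$.
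Each term of \eqref{factorEq} is an external product, and it is constant in the entries of $C$ that join different blocks.
Hence
\[
s_n=\sum_\pi\prod_{S\in\pi}(-\eps)^{|S|-1}\beta\bigl(\CC'(f_{|S|})\bigr).
\]
Comparing with \eqref{kappadef}, we get $\kappa_n=(-\eps)^{n-1}\beta(\CC'(f_n))$.
Only the zero section meets a general cotangent fiber.
So the constant term of $\beta(\CC'(f_n))$ is the generic value $\gamma_n$ of $f_n$, and
\[
\kappa_n=(-1)^{n-1}\gamma_n\,\eps^{n-1}+O(\eps^n).
\]

We find $\gamma_n$ by computing in two ways the multiplicity in $\CC'(\Phi^0_n)$ of
\[
\Gamma=\{Y\in\Delta_n,\ Z=0,\ \tr B=0\},
\]
the conormal bundle of $\{Y\in\Delta_n\}$.
Every component coming from a partition $\pi$ in \eqref{factorEq} projects onto the space of those $Y$ that are constant on the blocks of $\pi$.
So only the partition with one block contributes to $\Gamma$, and the multiplicity is $(-1)^{n-1}\gamma_n$.

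On the other hand, $\Lambda'_{n,k}$ is finite of degree $\tau(n,k)$ over a dense open set of pairs $(B,C)$, by Lemma \ref{degree}.
Over this open set, \eqref{scaling} contracts it to $\tau(n,k)$ times the section $\{Y=Z=0\}$.
This section is the slice of $\Gamma$.
Therefore $(-1)^{n-1}\gamma_n=\sum_k\tau(n,k)z^k$.
\end{proof}

\begin{thm}[Main result]\label{main}
Let $T_1=z$, and for $n\ge2$ let $T_n(z)$ be the coefficient of $\eps^{n-1}$ in $\kappa_n$.
Then
\begin{equation}\label{mainsum}
\sum_{r=1}^n\ED(n,r)\,z^r=\sum_\pi\prod_{S\in\pi}T_{|S|}(z),
\end{equation}
and the identity \eqref{mainformula} holds.
Moreover, $\ED(n,r;b)=\ED(n,r)$ for every positive vector $b$.
\end{thm}

\begin{proof}
By Theorem \ref{cumulant} and Example \ref{rankone}, we have $T_n=\sum_{k\ge1}\tau(n,k)z^k$ for all $n\geq1$.
So Proposition \ref{reduction} gives \eqref{mainsum} and the last assertion.
The exponential formula applied to \eqref{kappadef} gives
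\[
\eps\log\Bigl(1+\sum_{n\ge1}s_n\frac{t^n}{\eps^nn!}\Bigr)=\sum_{n\ge1}\frac{\kappa_n}{\eps^{n-1}}\frac{t^n}{n!}.
\]
By Theorem \ref{cumulant} and $\kappa_1=1+z$, the right side tends to $t+\sum_{n\ge1}T_nt^n/n!$.
Exponentiating and using \eqref{mainsum} gives \eqref{mainformula}.
\end{proof}

The same numbers govern the convex problem of \cite{Hig}, in which no rank is prescribed.

\begin{cor}
For all rational $C$ outside a thin set, the following holds.
If the correlation matrix nearest to $C$ has rank $r\ge2$, then its entries generate a number field of degree $\ED(n,r)$.
\end{cor}

\begin{proof}
The real points of $E_{n,r}(1,\dots,1)$ near the minimizer are positive semidefinite, so the minimizer satisfies \eqref{crit}.
For $r\ge2$, the solutions $(X,Y,C)$ of \eqref{crit} form a geometrically irreducible variety over $\mathbb Q$, as seen in the proof of Proposition \ref{reduction}.
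Its projection to $C$ has degree $\ED(n,r)$, and $Y$ is a polynomial in $X$ and $C$.
The claim follows from Hilbert's irreducibility theorem.
\end{proof}

\section{Recurrences and closed formulas}

In this section, we restate Theorem \ref{main} as a pair of recurrences.
We then compute $\tau(n,2)$ directly, which gives closed formulas for three infinite families.

\subsection{The recurrences}
Let $D_n=\sum_r\ED(n,r)z^r$ and $D_0=1$.
Separating the block that contains $n$ in \eqref{kappadef} and in \eqref{mainsum} gives
\[
\kappa_n=s_n-\sum_{l=1}^{n-1}\binom{n-1}{l-1}\kappa_l\,s_{n-l},
\qquad
D_n=\sum_{l=1}^{n}\binom{n-1}{l-1}T_l\,D_{n-l}.
\]

\begin{example}\label{small}
From \eqref{omega} we get $\omega_{2,1}=-2\eps$, $\omega_{3,1}=4+6\eps+4\eps^2$, and
\[
\omega_{4,1}=-12\eps-16\eps^2-8\eps^3,\qquad \omega_{4,2}=12\eps^2+20\eps^3+12\eps^4.
\]
For instance, $s_{4,2}=6+24\eps+44\eps^2+36\eps^3+12\eps^4$.
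The first cumulants are
\begin{align*}
\kappa_1&=1+z,\qquad \kappa_2=2z\,\eps,\qquad \kappa_3=4(z+z^2)\,\eps^2,\\
\kappa_4&=\bigl(8(z+z^3)+(36+12\eps)z^2\bigr)\eps^3,\\
\kappa_5&=\bigl(16(z+z^4)+(232+160\eps+40\eps^2)(z^2+z^3)\bigr)\eps^4,\\
\kappa_6&=\bigl(32(z+z^5)+1300(z^2+z^4)+3624z^3\bigr)\eps^5+O(\eps^6).
\end{align*}
The top coefficients $12$ and $40$ agree with the degrees of $G_{4,2}$ and $G_{5,2}$ found in \cite{DFRS,LY}.
The resulting ED degrees are listed in Table \ref{table}.
\end{example}

\begin{table}[ht]
\[
\begin{array}{c|rrrrrr}
 & r=1 & r=2 & r=3 & r=4 & r=5 & r=6\\ \hline
n=2 & 2 & 1\\
n=3 & 4 & 10 & 1\\
n=4 & 8 & 64 & 36 & 1\\
n=5 & 16 & 352 & 592 & 116 & 1\\
n=6 & 32 & 1796 & 7136 & 4372 & 358 & 1
\end{array}
\]
\caption{The degrees $\ED(n,r)$.}\label{table}
\end{table}

\subsection{Closed formulas}
The next proof does not use Section 3.
It thus gives an independent check of the coefficients $36$ and $232$ in Example \ref{small}.

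\begin{prop}\label{ranktwo}
For $n\ge2$, we have $\tau(n,2)=(n-1)\Bigl(2^{2n-3}-\binom{2n-2}{n-1}\Bigr)$.
\end{prop}

\begin{proof}
Both sides vanish for $n=2$, so let $q=n-1\ge2$.
The image of $P\in G_{n,2}$ contains exactly two isotropic lines $[v]$ and $[w]$, and $P=(vw^T+wv^T)/(v\cdot w)$.
The condition $\diag P=b$ says that, after scaling, $w_i=b_i/v_i$.
Hence $G_{n,2}(b)$ has the unramified double cover
\[
F=\Bigl\{[v]\in(\cc^*)^n/\cc^*\ \Big|\ \sum v_i^2=\sum b_i^2v_i^{-2}=0\Bigr\}.
\]
On $F$, the function $\langle C,P\rangle$ becomes $\ell=\sum_{i,j}C_{ij}b_jv_i/v_j$.

Compactify the torus by the permutohedral variety.
Let $\alpha$ and $\alpha'$ be the pullbacks of the hyperplane class under $[v_i]$ and $[1/v_i]$.
The multidegrees of the Cremona transformation are $\int\alpha^i\alpha'^{\,q-i}=\binom qi$.
The two equations of $F$ and the equation $\ell=0$ define divisors of classes $2\alpha$, $2\alpha'$ and $\alpha+\alpha'$.

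These divisors and the toric boundary together have normal crossings.
Indeed, on each torus orbit the first equation is a Fermat equation in a subset of the variables, so its divisor is transverse to all orbits.
The other two divisors are general members of linear systems without base points, so Bertini's theorem applies.
To see this for the third system, note that it contains the constants, which do not vanish on the torus.
At a boundary point, choose $i$ and $j$ so that $v_i$ grows fastest and $v_j$ slowest.
Then the section $b_jv_i/v_j+b_iv_j/v_i$ does not vanish at that point.

Let $\bar F$ be the closure of $F$, with boundary $\partial$.
The function $\ell$ has a pole along every boundary divisor, and $d\ell$ is a section of $\Omega^1_{\bar F}(\log\partial)\otimes\mathcal O(\alpha+\alpha')$.
This section has no zeros on $\partial$: away from the third divisor it has a nonzero residue, and on that divisor it is nonzero by transversality.
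The logarithmic cotangent bundle of a smooth toric variety is trivial, so taking the top Chern class gives
\[
2\tau(n,2)=\int\frac{4\alpha\alpha'}{(1-2\alpha)(1-2\alpha')(1-\alpha-\alpha')}.
\]

Write the degree $q$ part of the integrand as $4\sum_ic_i\alpha^i\alpha'^{\,q-i}$.
Treating $\alpha,\alpha'$ as variables, partial fractions give
\[
(\alpha-\alpha')^2\sum_ic_i\alpha^i\alpha'^{\,q-i}
=\alpha\alpha'\bigl(2^{q-1}(\alpha^q+\alpha'^{\,q})-(\alpha+\alpha')^q\bigr).
\]
Thus $c_0=c_q=0$, and $c_{i-1}-2c_i+c_{i+1}=-\binom qi$ for $0<i<q$.
The unique solution is $2c_i=q2^{q-1}-\sum_j|i-j|\binom qj$.
By Vandermonde's identity,
\[
\tau(n,2)=2\sum_ic_i\binom qi=q2^{2q-1}-\sum_d|d|\binom{2q}{q+d}=q2^{2q-1}-q\binom{2q}{q}.\qedhere
\]
\end{proof}

\begin{cor}\label{closed}
For $n\ge3$,
\begin{align*}
\ED(n,2)&=n\,2^{2n-3}-(n-1)\binom{2n-2}{n-1}-2^{n-2},\\
\ED(n,n-1)&=\frac{3^n-1}{2}-n,\\
\ED(n,n-2)&=\sum_{l=3}^n\binom nl\Bigl(l\,2^{2l-3}-(l-1)\binom{2l-2}{l-1}-(l+1)2^{l-2}\Bigr).
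\end{align*}
\end{cor}

\begin{proof}
We use \eqref{EDtau}, Example \ref{rankone} and Proposition \ref{ranktwo}.
In rank two there is either one block of rank two, or there are two blocks of rank one.
This gives $\tau(n,2)+(2^{n-1}-1)2^{n-2}$.

In a nonzero term of \eqref{EDtau}, a block has corank $|S|-k_S=0$ exactly when it is a singleton.
In corank one there is thus a single larger block, which gives $\sum_{l\ge2}\binom nl2^{l-1}$.
In corank two, let $l\ge3$ be the number of indices in larger blocks.
These indices form either one block of corank two or two blocks of corank one.
For each choice of the $l$ indices, the contribution is $\tau(l,2)+(2^{l-1}-l-1)2^{l-2}$.
\end{proof}

\section{Conclusion and further questions}

We have determined the ED degree of the nearest correlation matrix problem in every size and rank, and we have shown that positive diagonal weights do not change it.
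The proof also gives the number of critical points of a general linear function on projection matrices with a general prescribed diagonal.

Our counts are over the complex numbers.
How many of the critical points can be real, and how many can be local minima of the rank constrained problem?
The degeneration in Proposition \ref{reduction} relates these questions to the corresponding ones for real projection matrices.

Another question concerns the zero diagonal.
The hypothesis $b_i\ne0$ is what bounds the multipliers $y_i$, so our formula does not cover hollow matrices.
It would be interesting to extend the method to them, and to the nonsymmetric zero patterns of \cite{KST}.

Finally, the formulas \eqref{sdef} and \eqref{kappadef} involve considerable cancellation, although every coefficient of the cumulants displayed in Example \ref{small} is nonnegative.
Is this true of all $\kappa_n$, and is there a family of combinatorial objects counted by $\tau(n,k)$?

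\end{document}
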